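\documentclass{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\DeclareMathOperator{\per}{per}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}

\title{The maximum number of directed 2-factors\\ in a bipartite tournament}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\rho(n)$ be the maximum number of directed 2-factors in an orientation of $K_{n,n}$. Aaghabali, Akbari, Friedland, Markstr\"om, and Tajfirouz determined $\rho(n)$ for even $n$. For odd $n=2p+1>7$ they conjectured that $\rho(n)=(p+1)D_{p+1}(p!)^3$, where $D_{p+1}$ is the derangement number. We prove this conjecture for all sufficiently large $n$ and show that the extremal orientation is unique. The main step is a stability theorem for Br\'egman's bound on the permanent. As a second application we determine, for each fixed $q\ge2$, the asymptotic value of the maximum permanent of an $n\times n$ $(0,1)$-matrix with $n^2/q+O(n)$ ones.
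\end{abstract}

\hspace{.3in}\textbf{Keywords:} permanent, bipartite tournament, Br\'egman's theorem, stability

\hspace{.3in}\textbf{2020 MSC:} 05C35, 05C70, 15A15

\section{Introduction}

A \textit{directed 2-factor} of a digraph is a collection of disjoint directed cycles covering all the vertices. Let $\rho(n)$ be the maximum number of directed 2-factors in an orientation of $K_{n,n}$. Such an orientation is described by the $(0,1)$-matrix $B$ of its arcs from the first side to the second, and a directed 2-factor consists of one perfect matching in each direction. Thus, with $J$ the all-ones matrix,
$$\rho(n)=\max\{\per B\cdot\per(J-B):B\in\{0,1\}^{n\times n}\}.$$
Permanents have been used to count spanning subgraphs of tournaments since the work of Alon \cite{alon}; see \cite{DW} for recent progress. The basic tool is the following inequality, which was conjectured by Minc.

\begin{theorem}[Br\'egman \cite{bregman}]\label{bregman}
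If $A$ is a square $(0,1)$-matrix with positive row sums $r_1,\ldots,r_n$, then $\per A\le\prod_i(r_i!)^{1/r_i}$.
\end{theorem}

Aaghabali, Akbari, Friedland, Markstr\"om, and Tajfirouz \cite{AAFMT} deduced that $\rho(n)=((n/2)!)^4$ for even $n$. For odd $n=2p+1\ge3$ they proved
\begin{equation}\label{known bounds}
(p+1)D_{p+1}(p!)^3\le\rho(n)\le(p!)^{n/p}((p+1)!)^{n/(p+1)},
\end{equation}
where $D_h$ is the number of derangements of $h$ objects. The lower bound comes from $B=J_p\oplus(J_{p+1}-I_{p+1})$. The two bounds differ by a factor $e+o(1)$, and we know of no later improvement. The same authors made the following conjecture \cite[Conjecture 11]{AAFMT}; their computations show that the formula fails for $n=5$.

\begin{conjecture}\label{conj}
If $n=2p+1>7$, then $\rho(n)=(p+1)D_{p+1}(p!)^3$.
\end{conjecture}

In this paper we prove Conjecture~\ref{conj} for all sufficiently large $n$. Our method also applies to an older question of Brualdi, Goldwasser, and Michael \cite{BGM}.

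\begin{problem}\label{problem}
Determine the maximum permanent $\mu(n,\sigma)$ of an $n\times n$ $(0,1)$-matrix with $\sigma$ ones.
\end{problem}

Problem~\ref{problem} was solved in \cite{BGM} for $\sigma\le2n$ and for $\sigma\ge n^2-2n$. Wu, Dong, and L\"u \cite{WDL} treated $2n<\sigma\le3n$. Put $f(r)=\frac1r\log r!$ for positive integers $r$, and extend $f$ linearly between consecutive integers. Then $f$ is concave, so Theorem~\ref{bregman} gives the general bound \cite{AAFMT,BGM}
\begin{equation}\label{omega}
\mu(n,\sigma)\le\omega(n,\sigma):=e^{nf(\sigma/n)}\qquad(\sigma\ge n).
\end{equation}
Equality holds only at the values of $\sigma$ realized by a direct sum of square all-ones blocks whose orders differ by at most one. For $q$ blocks, with $q$ fixed, this value is $n^2/q+O(1)$. We solve Problem~\ref{problem} asymptotically when $\sigma=n^2/q+O(n)$.

The closest recent work concerns matrices with all row and column sums equal to $k$, a problem of Minc studied by Wanless \cite{wanless}. Anwar \cite{anwar} determined the orders of the blocks of the maximizers in that class when $k$ is large and the remainder of $n$ modulo $k$ is at most $k^{1/8}$. In our two problems the row and column sums are free, and this freedom matters (see Corollary~\ref{irregular}).

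\subsection{Notation and definitions}

All matrices have entries in $\{0,1\}$. A \textit{line} is a row or a column. For a square matrix $A$ we write $r_i$ and $c_j$ for its row and column sums; $\sigma(A)$ for its number of ones; $\bar A$ for $J-A$; $A[S,T]$ for the submatrix on rows $S$ and columns $T$; and $A(S|T)$ for the matrix left after deleting these rows and columns. A \textit{perfect matching} of $A$ is a permutation $\pi$ with $A_{i\pi(i)}=1$ for all $i$. Two matrices are \textit{equivalent} if they differ by permutations of rows and columns. We write $[x^s]P$ for the coefficient of $x^s$ in $P$.

A \textit{$q$-partition} of $A$ consists of partitions $R_1,\ldots,R_q$ of the rows and $C_1,\ldots,C_q$ of the columns, with empty parts allowed. The sets $R_a\times C_a$ are its \textit{blocks}. A \textit{hole} is a zero inside a block, a \textit{cross entry} is a one outside all blocks, and a \textit{defect} is a hole or a cross entry.

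Asymptotic statements refer to arbitrary sequences of matrices whose order tends to infinity, with $q$ fixed. A $q$-partition of a matrix of order $n$ is \textit{balanced} if all $2q$ parts have size $n/q+o(n)$.

\subsection{Main results}

\begin{theorem}\label{main theorem}
For all sufficiently large odd $n=2p+1$ and every $n\times n$ matrix $B$,
$$\per B\cdot\per\bar B\le(p+1)D_{p+1}(p!)^3.$$
Equality holds if and only if $B$ or $\bar B$ is equivalent to $J_p\oplus(J_{p+1}-I_{p+1})$.
\end{theorem}

Exchanging the sides of $K_{n,n}$ replaces $B$ by $\bar B^T$, so the extremal orientation is unique up to isomorphism.

The factor $e$ between the bounds in \eqref{known bounds} has the following meaning. To approach the upper bound, both $B$ and $\bar B$ should consist of two square blocks, and parity forbids this when $n$ is odd. Suppose that the blocks of $\bar B$ are square and that $B$ is given $\lambda p$ scattered cross entries. A perfect matching of $B$ must use exactly one of them, while a perfect matching of $\bar B$ must avoid them all. This gives a factor $\lambda e^{-\lambda}\le e^{-1}$. The next theorem shows that only matrices with linearly many defects can compete.

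\begin{theorem}\label{stability}
Fix $q\ge2$. Suppose that $A$ has order $n$ and $\sigma$ ones, where
$$n^2/q-O(n)\le\sigma\le n^2/q+o(n^2)\qquad\text{and}\qquad\per A=\Omega(\omega(n,\sigma)).$$
Then a $q$-partition of $A$ with the fewest defects has $O(n)$ defects, and all its parts have size $n/q+O(\sqrt n)$.
\end{theorem}

The constructions in Section~\ref{section BGM} show that both error terms in the conclusion have the right order.

\subsection{Applications}

Let $M_q=\prod_{a=1}^qn_a!$, where $n_1+\cdots+n_q=n$ and the $n_a$ differ by at most one. Let $\mathcal I(z)=\frac1{2\pi}\int_{-\pi}^{\pi}e^{z\cos\varphi}\,d\varphi$ be the modified Bessel function of order zero.

\begin{theorem}\label{BGM theorem}
Fix $q\ge2$ and $\theta\in\mathbb R$. If $\sigma=n^2/q+(\theta+o(1))n/q$, then $\mu(n,\sigma)=(F(\theta)+o(1))M_q$, where
$$F(\theta)=\begin{cases}e^\theta,&\theta\le0,\\ \max\{e^{\theta/2},\mathcal I(\theta)\},&\theta\ge0.\end{cases}$$
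\end{theorem}

In this range \eqref{omega} gives $(e^\theta+o(1))M_q$, so Theorem~\ref{BGM theorem} improves on it for every $\theta>0$. The equation $e^{\theta/2}=\mathcal I(\theta)$ has a unique positive root $\theta_0\approx2.71$. Below $\theta_0$ the extra ones are best spent on making the blocks unequal, and above $\theta_0$ on cross entries. In particular the extremal matrices can be far from regular.

\begin{corollary}\label{irregular}
If $0<\theta<\theta_0$ in Theorem~\ref{BGM theorem}, then every matrix attaining $\mu(n,\sigma)$ has two row sums which differ by $\Omega(\sqrt n)$.
\end{corollary}

\section{Proof of Theorem~\ref{stability}}

The proof has three steps. In Section~\ref{section few defects} we estimate the permanent of a matrix with linearly many defects. In Section~\ref{section loss} we show that the loss in Br\'egman's bound does not increase, on average, when we pass to a suitable random submatrix. In Section~\ref{section structure} we first deduce that $A$ has $o(n^2)$ defects. If their number is superlinear, we take a random submatrix so small that the first step applies to it, and we find that its loss is too large.

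We need a quantitative form of the concavity of $f$. The argument is that of \cite[Section 3]{AAFMT}; see also \cite{wanless}.

\begin{lemma}\label{concavity}
The function $f$ is increasing and concave, and $f(r+1)-f(r)\sim1/r$. If $r_1,\ldots,r_t\in\{1,\ldots,n\}$ have mean $d$, then
$$\sum_if(r_i)\le tf(d)-\frac1{22n^2}\Big(\sum_i(r_i-d)^2-\frac t4\Big).$$
\end{lemma}
\begin{proof}
We have $f(r+1)-f(r)=(\log(r+1)-f(r))/(r+1)$, which is positive and is asymptotic to $1/r$ by Stirling's formula. By the AM--GM inequality, $\log r-f(r)\ge\log\frac{2r}{r+1}\ge\frac{2(r-1)}{3r+1}$. So for $r\ge2$,
$$f(r+1)-2f(r)+f(r-1)=\frac{\log(1+1/r)}{r+1}-\frac{2(\log r-f(r))}{r^2-1}\le\frac{1-r}{r(r+1)(3r+1)}\le-\frac1{11r^2}.$$
Hence the piecewise linear interpolation of $f(r)+r^2/(22n^2)$ is concave on $[1,n]$. Apply Jensen's inequality, noting that the interpolation of $r^2$ at $d$ is at most $d^2+1/4$.
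\end{proof}

\subsection{Matrices with few defects}\label{section few defects}

In this subsection $q\ge1$, and $A$ is a matrix of order $n$ with a balanced $q$-partition having at most $Kn$ defects, for a constant $K$. Let $k$ be the largest size of a part, so that $n/q\le k\le n/q+o(n)$. Put
$$N=\prod_a|C_a|!,\qquad s_a=|R_a|-|C_a|,\qquad\|s\|=\frac12\sum_a|s_a|,\qquad x^s=\prod_ax_a^{s_a}.$$
Each defect lies in two lines. Its \textit{owner} is the one containing more defects, or the row in case of a tie. At most $2K\sqrt n$ lines contain more than $\sqrt n$ defects, and a defect in one of these lines is owned by one of these lines. Therefore
\begin{equation}\label{unowned}
\text{every line contains only $O(\sqrt n)$ defects which it does not own.}
\end{equation}
Give each hole the weight $-1$, and each cross entry in $R_a\times C_b$ the weight $x_a/x_b$. For each line $v$ let
$$P_v=1+\frac1k\sum_{e\text{ owned by }v}\mathrm{wt}(e),\qquad\text{and let}\qquad P=\prod_vP_v.$$
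By the choice of $k$, all coefficients of the Laurent polynomial $P_v$ lie in $[0,1]$.

\begin{lemma}\label{expansion}
The following hold.
\begin{itemize}
\item[(a)] $\per A/N\le C^{\|s\|+1}/\|s\|!$ for large $n$, where $C=C(q,K)$.
\item[(b)] $\per A/N=[x^s]P+o(1)$.
\item[(c)] If every line contains $o(n)$ defects, then $\per A/N=[x^s]\exp\big(\frac1k\sum_e\mathrm{wt}(e)\big)+o(1)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $A^0$ be the matrix whose ones are exactly the positions in the blocks. Call a set $S$ of defects \textit{independent} if no two of them share a line. Expanding the permanent of $A^0+(A-A^0)$ gives
$$\per A=\sum_{S\text{ independent}}(-1)^{h(S)}\per A^0_S,$$
where $h(S)$ is the number of holes in $S$, and $A^0_S$ is obtained from $A^0$ by deleting the lines which meet $S$. We have $\per A^0_S=0$ unless all the remaining blocks are square, that is, unless $\prod_{e\in S}\mathrm{wt}(e)=(-1)^{h(S)}x^s$. In that case $|S|\ge\|s\|$ and
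$$\frac{\per A^0_S}N=\prod_a\frac{(|C_a|-j_a)!}{|C_a|!},$$
where $S$ meets $j_a$ columns of $C_a$. This ratio is $(1+o(1))k^{-|S|}$ when $|S|$ is bounded. It is always at most $(3/k)^{|S|}$ for large $n$, because $t!/(t-j)!\ge(t/e)^j$. Thus the sets of size $j$ contribute at most $(3Kq)^j/j!$ to $\per A/N$ in absolute value. Summing over $j\ge\|s\|$ proves (a).

The coefficient $[x^s]P$ is the sum of $(-1)^{h(S)}k^{-|S|}$ over the sets $S$ of defects with distinct owners and with $\prod_{e\in S}\mathrm{wt}(e)=(-1)^{h(S)}x^s$. The same bound applies to the sets of size $j$ in this sum, so it suffices to compare the two sums for each fixed $j$. An independent set has distinct owners. Any other set with distinct owners contains two defects in a common line which does not own one of them. By \eqref{unowned} there are $O(n^{3/2})$ such pairs, hence $O(n^{j-1/2})$ such sets, and they contribute $o(1)$. This proves (b).

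In (c), on the torus $|x_1|=\cdots=|x_q|=1$ we have $\sum_v|P_v-1|=O(1)$ and $\max_v|P_v-1|=o(1)$. So $P=\exp(\sum_v(P_v-1))+o(1)$ uniformly on the torus, and (c) follows from (b).
\end{proof}

\subsection{The loss in Br\'egman's bound}\label{section loss}

For a matrix $A$ of order $n$ with $\per A>0$, define
$$\ell(A)=\sum_if(r_i)+\sum_jf(c_j)-2\log\per A,\qquad Q(A)=\sum_{i,j}A_{ij}\big(r_i^{-1/2}-c_j^{-1/2}\big)^2.$$
Applying Theorem~\ref{bregman} to $A^T$ and to $A$ gives
\begin{equation}\label{one sided}
\ell(A)\ge\sum_if(r_i)-\log\per A\ge0.
\end{equation}
Choose a perfect matching $\pi$ of $A$ and a set $S$ of $m$ rows, uniformly and independently, and put $A_m=A[S,\pi(S)]$. The next lemma keeps track of the slack in the proofs of Theorem~\ref{bregman} by Schrijver \cite{schrijver} and Radhakrishnan \cite{radhakrishnan}, for rows and columns at the same time.

\begin{lemma}\label{recursion}
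For $1\le m<n$ we have
$$\ell(A)\ge\E\,\ell(A_m)+\sum_{t=m+1}^n\frac{\E\,Q(A_t)}{2t}.$$
\end{lemma}
\begin{proof}
Given $S$ and $\pi(S)$, the restriction of $\pi$ to $S$ is a uniform perfect matching of $A[S,\pi(S)]$. So $(A_t)_{t-1}$ is distributed as $A_{t-1}$, and it suffices to treat $m=n-1$. Let $w_{ij}=\PP(\pi(i)=j)=A_{ij}\per A(i|j)/\per A$. Then
$$\E\log\per A_{n-1}=\log\per A+\frac1n\sum_{i,j}w_{ij}\log w_{ij}.$$
Whatever $\pi$ is, row $i$ is deleted with probability $1/n$, survives with sum $r_i-1$ with probability $(r_i-1)/n$, and otherwise keeps its sum. Its expected contribution to $\ell(A_{n-1})$ is therefore
$$\frac{\log(r_i-1)!+(n-r_i)f(r_i)}n=f(r_i)-\frac{\log r_i}n.$$
The same holds for columns, so
$$\ell(A)-\E\,\ell(A_{n-1})=\frac1n\sum_{i,j}\big(w_{ij}\log(r_iw_{ij})+w_{ij}\log(c_jw_{ij})\big).$$
For probability vectors $w,u$, the inequality $\log y\le y-1$ gives
$$\sum_lw_l\log(w_l/u_l)\ge2-2\sum_l\sqrt{w_lu_l}=\sum_l(\sqrt{w_l}-\sqrt{u_l})^2.$$
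We apply this in every line, with $u$ uniform on the ones of that line, and obtain
$$\ell(A)-\E\,\ell(A_{n-1})\ge\frac1n\sum_{i,j}A_{ij}\Big(\big(\sqrt{w_{ij}}-r_i^{-1/2}\big)^2+\big(\sqrt{w_{ij}}-c_j^{-1/2}\big)^2\Big)\ge\frac{Q(A)}{2n}.$$
\end{proof}

\subsection{Structure of nearly extremal matrices}\label{section structure}

Let $A$ be as in Theorem~\ref{stability}, and let $d=\sigma/n$. Theorem~\ref{bregman} and Lemma~\ref{concavity} give
\begin{equation}\label{bounded loss}
\ell(A)\le L\qquad\text{and}\qquad\sum_i(r_i-d)^2+\sum_j(c_j-d)^2=O(n^2)
\end{equation}
for some constant $L$. In particular, all but $o(n)$ lines have sum $n/q+o(n)$.

\begin{lemma}\label{rough}
The matrix $A$ has a $q$-partition with $o(n^2)$ defects.
\end{lemma}
\begin{proof}
Fix a perfect matching $\pi$ and relabel the columns so that $\pi$ is the identity. Put
$$X_j=\{l:A_{lj}=1\},\qquad Y_i=\{l:A_{il}=1\},\qquad T_\pi=\sum_j\sum_{i\in X_j\setminus\{j\}}|Y_i\triangle X_j|.$$
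Let $3\le m\le n/2$, let $i\ne j$ with $A_{ij}=1$, and condition on $i,j\in S$. The sums of row $i$ and column $j$ in $A_m$ differ by $\sum_{l\in S}\xi_l$, where $\xi_l=A_{il}-A_{lj}$. Here $\xi_i=\xi_j=0$. With $p_1=\frac{m-2}{n-2}$ and $p_2=p_1\frac{m-3}{n-3}$, the second moment of this difference is
$$(p_1-p_2)\sum_l\xi_l^2+p_2\Big(\sum_l\xi_l\Big)^2\ge\frac{(m-2)(n-m)}{(n-2)(n-3)}|Y_i\triangle X_j|.$$
Since $(r^{-1/2}-c^{-1/2})^2\ge(r-c)^2/(4m^3)$ for $1\le r,c\le m$, we get
$$\E(Q(A_m)\mid\pi)\ge\frac1{4m^3}\cdot\frac{m(m-1)(m-2)(n-m)}{n(n-1)(n-2)(n-3)}\,T_\pi\ge\frac{T_\pi}{36n^3}.$$
Lemma~\ref{recursion} and \eqref{bounded loss} now give $\E\,T_\pi=O(n^3/\log n)$. Fix $\pi$ with $T_\pi=o(n^3)$.

Call a column $j$ \textit{good} if $\big||X_j|-n/q\big|\le\eta n$ and $\sum_{i\in X_j}|Y_i\triangle X_j|\le\eta n^2$. If $\eta\to0$ slowly enough, all but $o(n)$ columns are good. Suppose we have chosen fewer than $q$ good columns, and let $U$ be the union of their sets $X_j$. The rows in $U$ have $o(n^2)$ ones in the columns outside $U$, and at least $n/q-o(n)$ good columns lie outside $U$. So some good column $j$ has $|X_j\cap U|=o(n)$. In this way we find $q$ good columns whose sets $X_j$ have pairwise intersections of size $o(n)$. Changing $o(n)$ elements turns these sets into a partition of $\{1,\ldots,n\}$. Using it for both rows and columns gives $o(n^2)$ defects.
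\end{proof}

From now on fix a $q$-partition with the fewest defects, and let $zn$ be its number of cross entries. By Lemma~\ref{rough}, $z=o(n)$.

\begin{lemma}\label{best partition}
All parts have size $n/q+O(\sqrt n+z)$, and there are $O(n+zn)$ holes. A line with sum $r$ has at least $r/q-o(n)$ ones in its own block.
\end{lemma}
\begin{proof}
Let $A^0$ be the matrix whose ones are the positions in the blocks. It differs from $A$ in $o(n^2)$ positions, so all but $o(n)$ of its lines have sum $n/q+o(n)$. In $A^0$, the rows of $R_a$ have sum $|C_a|$ and the columns of $C_a$ have sum $|R_a|$. So every limit point of $(|R_a|/n,|C_a|/n)$ is $(0,0)$ or $(1/q,1/q)$. As $\sum_a|R_a|=n$, the partition is balanced.

The mean row sum of $A$ over $R_a$ is at most $|C_a|+O(z)$. By \eqref{bounded loss} and the Cauchy--Schwarz inequality it is at least $d-O(\sqrt n)$, and $d\ge n/q-O(1)$. Hence $|C_a|\ge n/q-O(\sqrt n+z)$ for all $a$. The matching upper bound follows from $\sum_a|C_a|=n$, and the same argument applies to $|R_a|$. The number of holes is therefore
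$$\sum_a|R_a||C_a|+zn-\sigma=\sum_a\Big(|R_a|-\frac nq\Big)\Big(|C_a|-\frac nq\Big)+zn+\frac{n^2}q-\sigma\le O(n+zn).$$
Finally, suppose that a row with sum $r$ has $t_b$ ones in $C_b$ for each $b$. If placed in $R_b$, it would contain $|C_b|+r-2t_b$ defects. If it lies in $R_a$, minimality gives $t_a\ge t_b-o(n)$ for all $b$, so $t_a\ge r/q-o(n)$. Columns are treated in the same way.
\end{proof}

It remains to prove that $z=O(1)$. Suppose instead that $z\to\infty$ along a subsequence. Then $A$ has at most $C_0zn$ defects, for some constant $C_0$. Fix a constant $K\ge100$ and put $m=\lfloor Kn/z\rfloor$, so that $m\to\infty$ and $m=o(n)$. We give $A_m$ the induced $q$-partition.

\begin{lemma}\label{sample}
For large $n$, with probability at least $1/2$ the matrix $A_m$ has all of the following properties.
\begin{itemize}
\item[(i)] Every part size and every line sum is $m/q+o(m)$, and every line has at least $m/(2q^2)$ ones in its own block.
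\item[(ii)] There are at most $(8C_0K+1)m$ defects.
\item[(iii)] There are at least $Km/2$ cross entries.
\end{itemize}
\end{lemma}
\begin{proof}
Condition on $\pi$ and relabel so that it is the identity. All estimates below are uniform in $\pi$.

Let $\varepsilon=(m/n)^{1/3}$. By \eqref{bounded loss}, only $O(\varepsilon^{-2})$ line sums of $A$ differ from $d$ by more than $\varepsilon n$. The probability that one of these lines is chosen is $O(\varepsilon)$. Given that a line is chosen, its sum in $A_m$ and its number of ones in its own block are hypergeometric variables, up to adding $0$ or $1$. The part sizes are also hypergeometric. By Hoeffding's inequality \cite{hoeffding}, each of these variables is within $m^{2/3}$ of its mean except with probability $\exp(-\Omega(m^{1/3}))$. Each line is chosen with probability $m/n$, so a union bound and Lemma~\ref{best partition} show that (i) fails with probability $o(1)$.

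The expected number of off-diagonal defects in $A_m$ is at most $C_0zn(m/n)^2\le C_0Km$. So (ii) fails with probability at most $1/8$.

Let $Y$ be the number of off-diagonal cross entries of $A_m$. Since $z\to\infty$, we have $\E Y=(1+o(1))Km$. The entry $(i,j)$ survives exactly when $\{i,j\}\subseteq S$. For disjoint pairs these events have nonpositive covariance, and each entry shares exactly one index with at most $4n$ others. Hence
$$\operatorname{Var}Y\le2\E Y+4zn^2(m/n)^3\le(4+o(1))Km^2.$$
By Chebyshev's inequality, (iii) fails with probability at most $16/K+o(1)$.
\end{proof}

\begin{lemma}\label{sample loss}
If $A_m$ satisfies (i)--(iii), then $\ell(A_m)\ge\frac12\log\frac K{9q^3}-o(1)$.
\end{lemma}
\begin{proof}
By (i) and (ii), Section~\ref{section few defects} applies to $A_m$. In this proof $R_a,C_a,r_i,k,N,s,P$ all refer to $A_m$. Let $\Delta$ be its number of cross entries minus its number of holes, so that $\Delta/k=O(1)$. For $i\in R_a$, (i) and Lemma~\ref{concavity} give $f(r_i)-f(|C_a|)=(1+o(1))(r_i-|C_a|)/k$. Also $f(|C_a|)=f(k)+o(1)$ and $\sum_as_a=0$. Therefore, using (ii),
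$$\sum_if(r_i)=\sum_a|R_a|f(|C_a|)+\frac\Delta k+o(1)=\log N+\frac\Delta k+o(1+\|s\|).$$
Along a subsequence with $\|s\|\to\infty$, Lemma~\ref{expansion}(a) and \eqref{one sided} give $\ell(A_m)\to\infty$. So we may assume that $\|s\|$ is bounded. Since $P(\mathbf1)\le e^{\Delta/k}$, Lemma~\ref{expansion}(b) and \eqref{one sided} give
\begin{equation}\label{atom}
e^{-\ell(A_m)}\le\frac{[x^s]P}{P(\mathbf1)}+o(1).
\end{equation}
By (iii), for some $a$ the lines in $R_a\cup C_a$ own at least $Km/(2q)$ cross entries. Set $x_b=1$ for all $b\ne a$. Each $P_v$ then takes the form $\alpha_v+\beta_vx_a^{\pm1}$. Thus $P/P(\mathbf1)$ becomes the generating function of a signed sum $X$ of independent Bernoulli variables, and the fraction in \eqref{atom} is at most $\PP(X=s_a)$.

For $v\in R_a\cup C_a$ we have $\alpha_v+\beta_v\le q$, and $\alpha_v\ge1/(3q)$ by (i). The sum of $\beta_v$ over these lines is at least $Km/(2qk)\ge K/3$. Hence
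$$V:=\operatorname{Var}X=\sum_v\frac{\alpha_v\beta_v}{(\alpha_v+\beta_v)^2}\ge\frac K{9q^3}.$$
For $|\varphi|\le\pi$, the characteristic function of $X$ has modulus at most $\exp(-2V\sin^2(\varphi/2))\le\exp(-2V\varphi^2/\pi^2)$. Fourier inversion gives $\PP(X=s_a)\le V^{-1/2}$, and the result follows from \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stability}]
Since $\ell\ge0$, Lemmas~\ref{recursion}, \ref{sample}, and \ref{sample loss} give
$$L\ge\E\,\ell(A_m)\ge\frac14\log\frac K{9q^3}-o(1).$$
This is false if $K$ was chosen large enough. Hence $z=O(1)$, and Lemma~\ref{best partition} completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{main theorem}}

We follow the stability method of Simonovits \cite{simonovits}. Theorem~\ref{stability} and an inequality for Bernoulli sums determine an extremal matrix up to $o(n)$ entries. Changing one or two entries at a time then determines it exactly.

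\subsection{An inequality for Bernoulli sums}

In the next lemma all the data may depend on $n$.

\begin{lemma}\label{bernoulli}
For $v$ in a finite set, let $a_v,b_v\ge0$ with $a_v+b_v\le1$, and let $\epsilon_v,\epsilon'_v\in\{1,-1\}$. Let $s>0$ be odd and let $t$ be even. Suppose that
$$\Phi:=[x^s]\prod_v(1-a_v+b_vx^{\epsilon_v})\cdot[y^t]\prod_v(1-b_v+a_vy^{\epsilon'_v})\ge e^{-1}-o(1).$$
Then $(s,t)=(1,0)$ for large $n$, and
$$\sum_va_v=o(1),\qquad\sum_{\epsilon_v=-1}b_v=o(1),\qquad\sum_{\epsilon_v=1}b_v=1+o(1),\qquad\max_vb_v=o(1).$$
\end{lemma}
\begin{proof}
Put $d_v=b_v-a_v$. Then $|d_v|<1$, as otherwise one of the factors is zero. The numbers $\beta_v=b_v/(1+d_v)$ and $\alpha_v=a_v/(1-d_v)$ are at most $1/2$. Let $X$ be a sum of independent Bernoulli variables with means $\beta_v$, taken with signs $\epsilon_v$. Define $Y$ in the same way from $\alpha_v$ and $\epsilon_v'$. Then
$$\Phi=\PP(X=s)\,\PP(Y=t)\prod_v(1-d_v^2).$$
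Let $\alpha=\sum_v\alpha_v$. Considering parities gives
$$\PP(X=s)\le\frac{1-\prod_v(1-2\beta_v)}2\le\frac12,\qquad\PP(Y=t)\le\frac{1+\prod_v(1-2\alpha_v)}2\le e^{-\alpha}\cosh\alpha.$$
Hence $\prod_v(1-2\alpha_v)\ge4/e-1-o(1)>0.47$, which implies $\alpha<0.4$ and $\alpha_v<0.27$ for all $v$. It follows that $\PP(Y=t)\le e^{-\alpha+\alpha^2/2}\le e^{-0.8\alpha}$.

Put $w_v=b_v/(1-a_v)=\beta_v/(1-\beta_v)\le1$. Let $Z_+,Z_-$ be independent Poisson variables with means $W_\pm=\sum_{\epsilon_v=\pm1}w_v$. The generating function of $X$ is $\prod_v(1+w_vx^{\epsilon_v})/(1+w_v)$, and $1+wx$ is at most $e^{wx}$ coefficient by coefficient. Therefore
\begin{equation}\label{Phi bound}
\Phi\le\PP(Z_+-Z_-=s)\exp\Big(\sum_vg_v-0.8\alpha\Big),\qquad g_v:=\log(1-d_v^2)+w_v-\log(1+w_v).
\end{equation}

\begin{claim}\label{g bound}
For every $v$ we have $g_v\le0.6\alpha_v$.
\end{claim}
\begin{proof}
Let $u=\alpha_v/(1-\alpha_v)$. Since $\alpha_v<0.27$ we have $u^2\le0.6\alpha_v$, so it suffices to show $g_v\le u^2$. If $d_v\le0$, then $\beta_v\le\alpha_v$, because $b_v(1-d_v)-a_v(1+d_v)=d_v(1-a_v-b_v)$. Thus $w_v\le u$ and $g_v\le w_v^2/2\le u^2$.

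Now let $\tau_v=a_v/(1-a_v)$. For every $v$ we have $1+d_v=(1-a_v)(1+w_v)$ and $1-d_v=(1-a_v)(1+2\tau_v-w_v)$, so
\begin{equation}\label{g formula}
e^{g_v}=\frac{(1+2\tau_v-w_v)e^{w_v}}{(1+\tau_v)^2}\le\frac{e^{2\tau_v}}{(1+\tau_v)^2}\le e^{\tau_v^2}.
\end{equation}
If $d_v>0$, then $a_v\le\alpha_v$, so $\tau_v\le u$ and again $g_v\le u^2$.
\end{proof}

A Poisson variable takes the value $1$ with probability at most $e^{-1}$, and any given value $j\ge2$ with probability at most $2e^{-2}<e^{-1}$. Conditioning on $Z_-$ gives $\PP(Z_+-Z_-=s)\le e^{-1}$. So \eqref{Phi bound} and Claim~\ref{g bound} force
$$\alpha=o(1),\qquad\PP(Z_+-Z_-=s)=e^{-1}-o(1),\qquad\min_vg_v\ge-o(1).$$
The first of these gives $\sum_va_v\le2\alpha=o(1)$. It also gives $t=0$, since $\PP(Y\ne0)\le\alpha$. The second gives $s=1$, $W_-=o(1)$, and $W_+=1+o(1)$. By \eqref{g formula} we have $e^{g_v}=(1-w_v)e^{w_v}+o(1)$ uniformly in $v$. Since $(1-w)e^w$ is strictly decreasing on $[0,1]$, the third gives $\max_vw_v=o(1)$. As $b_v=(1+o(1))w_v$ uniformly, the lemma follows.
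\end{proof}

\subsection{Structure of extremal matrices}

Let $n=2p+1$ be large, let $M=p!\,(p+1)!$, and let $B$ maximize $\Pi(B):=\per B\cdot\per\bar B$. By \eqref{known bounds},
\begin{equation}\label{Pi lower}
\Pi(B)\ge\frac{D_{p+1}}{(p+1)!}M^2=(e^{-1}+o(1))M^2.
\end{equation}

\begin{lemma}\label{approximate}
After possibly replacing $B$ by $\bar B$, there is a $2$-partition of $B$ with $|R_1|=|C_2|=p+1$ and $|R_2|=|C_1|=p$ which has $(1+o(1))p$ cross entries in $R_1\times C_2$ and $o(n)$ other defects. Moreover, every line contains $o(n)$ defects.
\end{lemma}
\begin{proof}
We have $e^{2nf(n/2)}=M^2e^{f(p)-f(p+1)}\le M^2$. Apply Theorem~\ref{bregman} and Lemma~\ref{concavity} to the $2n$ row sums of $B$ and $\bar B$, whose mean is $n/2$. By \eqref{Pi lower} we get $\sum_i(r_i-n/2)^2=O(n^2)$, so $\sigma:=\sigma(B)=n^2/2+O(n^{3/2})$. For the moment assume, by symmetry, that $\sigma\ge n^2/2$. Concavity gives $\omega(n,\sigma)\omega(n,n^2-\sigma)\le M^2$, so
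$$\per B\ge\frac{\Pi(B)}{\omega(n,n^2-\sigma)}=\Omega(\omega(n,\sigma)).$$
By Theorem~\ref{stability}, a $2$-partition of $B$ with the fewest defects is balanced and has $O(n)$ defects. Moving a line to the other part complements the set of defects in that line. So every line contains at most $n/2\le k$ defects.

Exchanging $C_1$ and $C_2$ gives a $2$-partition of $\bar B$ with the same defects, owners, $k$, and $N$, in which holes and cross entries change roles. Let $s=|R_1|-|C_1|$ and $t=|R_1|-|C_2|$. Then $t-s=|C_1|-|C_2|$ is odd, and $N\le2^{|s|+|t|}M$ because the partition is balanced. Lemma~\ref{expansion}(a), applied to $B$ and $\bar B$, and \eqref{Pi lower} show that $s$ and $t$ are bounded. In particular $N\sim M$.

The assumption $\sigma\ge n^2/2$ is no longer needed. By exchanging $B$ and $\bar B$ we may assume that $s$ is odd and $t$ is even. By exchanging the indices $1$ and $2$ we may assume $s>0$. Suppose that the line $v$ owns $ka_v$ holes and $kb_v$ cross entries of $B$, so that $a_v+b_v\le1$. With $x=x_1/x_2$ we have $P_v=1-a_v+b_vx^{\epsilon_v}$, where $\epsilon_v=1$ exactly when $v\in R_1\cup C_2$. The corresponding factor for $\bar B$ has the form $1-b_v+a_vy^{\pm1}$. Hence Lemma~\ref{expansion}(b) gives $\Pi(B)/M^2=\Phi+o(1)$, with $\Phi$ as in Lemma~\ref{bernoulli}. The result now follows from \eqref{Pi lower}, Lemma~\ref{bernoulli}, and \eqref{unowned}.
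\end{proof}

\begin{lemma}\label{clean}
All defects of this partition lie in $R_1\times C_2$.
\end{lemma}
\begin{proof}
Lemma~\ref{expansion}(c) applies to $B$, to $\bar B$, and to their submatrices of order $n-1$. Uniformly on the torus, the exponential in that lemma is $e^x+o(1)$ for $B$ and its submatrices, and $e^{-1}+o(1)$ for $\bar B$ and its submatrices. Thus $\per B\sim M$ and $\per\bar B\sim M/e$. Deleting a row and a column divides $N$ by $(1+o(1))p$.

Suppose that $B$ has a hole at $(i,j)$. Deleting row $i$ and column $j$ changes $(s,t)$ from $(1,0)$ to $(1,\pm1)$. Hence $\per B(i|j)\sim M/p$ and $\per\bar B(i|j)=o(M/p)$. Changing $B_{ij}$ to $1$ multiplies $\Pi(B)$ by $1+1/p+o(1/p)$, a contradiction.

Suppose that $B$ has a cross entry at $(i,j)\in R_2\times C_1$. Now the deletion changes $(s,t)$ to $(2,0)$. Hence $\per B(i|j)\sim M/(2p)$ and $\per\bar B(i|j)\sim M/(ep)$. Changing $B_{ij}$ to $0$ multiplies $\Pi(B)$ by $1+1/(2p)+o(1/p)$, again a contradiction.
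\end{proof}

\begin{proof}[Proof of Theorem~\ref{main theorem}]
Let $h=p+1$. By Lemma~\ref{clean}, for some $h\times h$ matrix $Z$ we have
$$B=\begin{pmatrix}J_{h\times p}&Z\\0&J_{p\times h}\end{pmatrix},\qquad\bar B=\begin{pmatrix}0&A\\J_p&0\end{pmatrix},\qquad A:=J_h-Z.$$
Let $z=\sigma(Z)$. Every perfect matching of $B$ uses exactly one entry of $Z$, so $\Pi(B)=(p!)^3z\per A$. Therefore $Z$ maximizes $z\per A$ among all $h\times h$ matrices.

By Lemma~\ref{approximate}, $z\sim h$ and every line of $Z$ has $o(h)$ ones. So by Lemma~\ref{expansion}(c) with $q=1$, every submatrix of $A$ of order $h-l$ with $l\le2$ has permanent $(e^{-1}+o(1))(h-l)!$. Also, expanding along columns $j$ and $j'$ gives, for $j\ne j'$,
\begin{equation}\label{swap}
\per A(i|j')-\per A(i|j)=\sum_{i'\ne i}(Z_{i'j'}-Z_{i'j})\per A(i,i'|j,j').
\end{equation}
We show that $Z$ is a permutation matrix by excluding three cases.

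\underline{Case 1:} $z>h$. Some row $i$ of $Z$ has at least two ones; let $(i,j)$ be one of them. Expanding $\per A$ along row $i$ and using \eqref{swap}, we get
$$\per A\le\Big(h-2+(1+o(1))\frac zh\Big)\per A(i|j)<(z-1)\per A(i|j).$$
Changing $Z_{ij}$ to $0$ gives the value $(z-1)(\per A+\per A(i|j))>z\per A$, a contradiction.

\underline{Case 2:} $z\le h$ and some line of $Z$ has at least two ones. By symmetry let this line be row $i$, and let $Z_{ij}=1$. Some row $i'$ of $Z$ is zero. As in the balancing argument of \cite{AAFMT}, move the one of $Z$ from $(i,j)$ to $(i',j)$. This changes $\per A$ by
$$\per A(i|j)-\per A(i'|j)=\sum_{j'\ne j}Z_{ij'}\per A(i,i'|j,j')>0,$$
a contradiction.

\underline{Case 3:} $z<h$. Then $Z$ has a zero row $i$ and a zero column $j$. By \eqref{swap} we have $\per A(i|j')\ge\per A(i|j)$ for all $j'$, with strict inequality for some $j'$ because $z>0$. Hence $\per A>h\per A(i|j)\ge(z+1)\per A(i|j)$. Changing $Z_{ij}$ to $1$ gives the value $(z+1)(\per A-\per A(i|j))>z\per A$, a contradiction.

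Thus $Z$ is a permutation matrix. It follows that $\bar B$ is equivalent to $J_p\oplus(J_{p+1}-I_{p+1})$ and that $\Pi(B)=(p+1)D_{p+1}(p!)^3$.
\end{proof}

\section{Proof of Theorem~\ref{BGM theorem} and Corollary~\ref{irregular}}\label{section BGM}

\subsection{Constructions}

The matrix $H=J_{n_1}\oplus\cdots\oplus J_{n_q}$ has $\sigma_0=n^2/q+O(1)$ ones and permanent $M_q=\omega(n,\sigma_0)$. Adding ones cannot decrease a permanent, so it suffices to construct matrices with at most $\sigma$ ones. By Stirling's formula, if the integers $n/q+\gamma_a$ sum to $n$ and $\gamma_a=O(\sqrt n)$, then
\begin{equation}\label{stirling}
\prod_a(n/q+\gamma_a)!=M_q\exp\Big(\frac q{2n}\sum_a\gamma_a^2+o(1)\Big).
\end{equation}
If $\theta\le0$, delete $\max\{0,\sigma_0-\sigma\}$ ones from $H$, with $O(1)$ deleted in each line. By Lemma~\ref{expansion}(c) the permanent is $(e^\theta+o(1))M_q$.

If $\theta>0$, there are two constructions. First, enlarge one block of $H$ by $j$ and shrink another by $j$, where $j$ is as large as possible subject to having at most $\sigma$ ones. Then $2j^2\sim\theta n/q$, and by \eqref{stirling} the permanent is $(e^{\theta/2}+o(1))M_q$. Second, add $\lfloor(\sigma-\sigma_0)/2\rfloor$ ones to $H$ in each of $R_1\times C_2$ and $R_2\times C_1$, with $O(1)$ added in each line. The constant term of $\exp(\frac\theta2(x+x^{-1}))$ is $\mathcal I(\theta)$, so by Lemma~\ref{expansion}(c) the permanent is $(\mathcal I(\theta)+o(1))M_q$.

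In all cases $\mu(n,\sigma)\ge(F(\theta)-o(1))M_q$.

\subsection{The upper bound}

Let $A$ attain $\mu(n,\sigma)$. Lemma~\ref{concavity} gives $\omega(n,\sigma)\sim e^\theta M_q$, so Theorem~\ref{stability} applies to $A$. Take the resulting partition, with the notation of Section~\ref{section few defects}, and put
$$d_v=P_v(\mathbf1)-1,\qquad u=\frac1k\sum_a\Big(|C_a|-\frac nq\Big)^2,\qquad y=-\sum_{d_v<0}d_v,\qquad z=\sum_{d_v>0}d_v.$$
The quantities $u,y,z$ are nonnegative and bounded. By \eqref{stirling}, $N=(e^{u/2}+o(1))M_q$. So $\per A=\Omega(N)$, and $\|s\|$ is bounded by Lemma~\ref{expansion}(a). The identity $\sigma=\sum_a|R_a||C_a|+k\sum_vd_v$ now gives
\begin{equation}\label{budget}
u+z-y=\theta+o(1).
\end{equation}

\begin{lemma}\label{bessel}
Every coefficient of $P$ is at most $e^{-y}\mathcal I(z)$.
\end{lemma}
\begin{proof}
Each $P_v$ is a combination of $q$ distinct monomials, whose vector of coefficients lies in the polytope $\{c\in[0,1]^q:\sum_ac_a=1+d_v\}$. The coefficients of $P$ are linear in each of these vectors, so we may replace each vector by a vertex of its polytope.

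If $d_v\le0$, a vertex corresponds to a monomial multiplied by $1+d_v\le e^{d_v}$. If $d_v>0$, a vertex has a coordinate equal to $1$. It then corresponds to a monomial multiplied by $1+\sum_l\delta_lm_l$, where the $m_l$ are nonconstant monomials, $\delta_l\ge0$, and $\sum_l\delta_l=d_v$. This last factor is at most $\exp(\sum_l\delta_lm_l)$ coefficient by coefficient.

It therefore suffices to bound the coefficients of $\exp(\sum_l\delta_lm_l)$ by $\mathcal I(z)$ when $\sum_l\delta_l=z$. We may assume $z>0$. On the torus, convexity gives
$$\Big|\exp\Big(\sum_l\delta_lm_l\Big)\Big|\le\sum_l\frac{\delta_l}z\exp(z\operatorname{Re}m_l).$$
Each $m_l$ is uniformly distributed on the unit circle, so the right side has mean $\mathcal I(z)$. This bounds every coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{BGM theorem} and Corollary~\ref{irregular}]
Lemmas~\ref{expansion}(b) and \ref{bessel} give
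$$\mu(n,\sigma)/M_q\le e^{u/2-y}\mathcal I(z)+o(1).$$
It suffices to consider subsequences along which $u,y,z$ converge, and we use the same letters for the limits. By \eqref{budget}, $w:=u+z=\theta+y\ge\max\{\theta,0\}$.

The integral defining $\mathcal I$ shows that $\log\mathcal I$ is strictly convex and that $e^{-w}\mathcal I(w)$ is strictly decreasing. By the first fact, $e^{u/2}\mathcal I(z)\le F(w)$, with equality only if $u=0$ or $z=0$. By the second, $e^{-w}F(w)$ is strictly decreasing for $w\ge0$. Hence
$$e^{u/2-y}\mathcal I(z)\le e^\theta e^{-w}F(w)\le F(\theta),$$
which proves Theorem~\ref{BGM theorem}.

The constructions show that both inequalities are equalities. If $0<\theta<\theta_0$, then $\mathcal I(\theta)<e^{\theta/2}$, so $y=z=0$ and $u=\theta$. Two of the sizes $|C_a|$ therefore differ by $\Omega(\sqrt n)$. Since the mean row sum over $R_a$ is $|C_a|+O(1)$, Corollary~\ref{irregular} follows.
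\end{proof}

\section{Concluding remarks}

Theorem~\ref{main theorem} proves Conjecture~\ref{conj} for all but finitely many $n$. We have not computed the threshold, and the odd orders between $9$ and that threshold remain open. The proof of Lemma~\ref{rough} gains only a factor of $\log n$, so reaching small orders will probably require a different argument. We close with two questions.
\begin{itemize}
\item[(1)] Does Theorem~\ref{BGM theorem} remain true for perfect matchings in arbitrary graphs with $2n$ vertices and $\sigma$ edges?
\item[(2)] Let $q\ge3$, and suppose that $q$ does not divide $n$. What is the maximum of $\per B_1\cdots\per B_q$ over $n\times n$ $(0,1)$-matrices with $B_1+\cdots+B_q=J$?
\end{itemize}

\end{document}
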